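\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\one{\mathbf{1}}
\def\tr{\operatorname{Tr}}
\def\go#1{\xrightarrow{#1}}
\begin{document}
\title{Plane domains with the same heat content}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Dirichlet heat content does not determine the shape of a plane domain. We construct non-congruent simply connected polygons whose heat contents agree at all times and whose spectra also agree. We then construct connected plane domains whose heat contents agree but whose spectra differ.
\newline Subject Classification: 58J53, 35K05
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Let $\Omega$ be a bounded connected open subset of $\R^2$ and let $D$ be its Dirichlet Laplacian. If $\Omega$ starts at temperature $1$ and its boundary is held at temperature $0$, then the heat remaining at time $t$ is the {\it heat content}
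$$\beta_\Omega(t):=\int_\Omega e^{-tD}1.$$
In terms of the eigenvalues $\lambda_i$ and orthonormal eigenfunctions $\phi_i$,
$$\beta_\Omega(t)=\sum_ie^{-t\lambda_i}\Big(\int_\Omega\phi_i\Big)^2.$$
Two domains are {\it isoheat} if their heat contents agree for every $t>0$. The analogue of Kac's question \cite{Kac} asks whether isoheat domains must be congruent. A weaker question asks whether they must be isospectral. We shall show that the answer to both is negative. To our knowledge, no pair of non-congruent isoheat plane domains has been exhibited before.

Our starting point is the doubling argument which Gilkey and Kirsten \cite{GK} used to compute heat content coefficients. When a region is joined to its mirror image, the transmittal conditions on the interface split into a Dirichlet condition for the odd part and a Neumann condition for the even part. We apply this simultaneously to all the interfaces of a domain assembled from copies of one triangle. In Section \ref{S2}, we review earlier work and obtain a criterion, in terms of linear algebra, for two such domains to be isoheat.

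In Section \ref{S3}, we satisfy the criterion by means of a function on $\mathbb{F}_4^2$ which equals its own Fourier transform. This yields a two parameter family of pairs of non-congruent $17$-gons which are both isoheat and isospectral; see Theorem \ref{T1}. In Section \ref{S4}, we combine the same algebra with a threefold covering to obtain isoheat domains which are not isospectral; see Theorem \ref{T2}. The polygons are not convex, and the second pair of domains has slits. We do not settle the question for convex or for smooth domains.

The heat content carries several quantities of independent interest. The integral $\int_0^\infty\beta_\Omega(t)\,dt$ is the torsional rigidity of a beam with cross section $\Omega$. The ratio $\beta_\Omega(t)/|\Omega|$ is the probability that Brownian motion with generator $\Delta$, started at a uniformly distributed point, has not left $\Omega$ by time $t$. Thus the polygons of Section \ref{S3} have the same frequencies of vibration, the same torsional rigidity, and the same law of the exit time.

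\section{Transmittal boundary conditions and transplantation}\label{S2}

We first recall what is known. Up to an exponentially small error, the heat content of a polygon for small $t$ is determined by its area, perimeter, and angles \cite{BS}. Triangles are determined among triangles by their heat content \cite{MeM}; see \cite{EGW} for recent related results. The heat content determines those eigenvalues whose eigenspaces are not orthogonal to the constants \cite{MM1}. If no boundary condition is imposed, so that heat flows freely into the plane, then the polygons of Mallows and Clark \cite{MC} have equal heat content, but their argument does not apply to the Dirichlet problem.

Isospectral plane domains were found by Gordon, Webb, and Wolpert \cite{GWW}. Further families, and a short proof by the transplantation method of Buser and B\'erard, are given by Buser, Conway, Doyle, and Semmler \cite{BCDS}. Heat content is multiplicative under finite coverings, so isospectral manifolds obtained from Sunada's covering construction are isoheat \cite{G}. For plane domains, however, the transplantation involves signs and need not preserve the constant function. Indeed, van den Berg, Dryden, and Kappeler \cite{BDK} showed that isospectral polygons can have different heat content, and graph analogues of classical isospectral pairs are distinguished by heat content or torsional rigidity \cite{MM2,CKM}.

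Let $T$ be an open triangle with sides indexed by $s$. On each side choose an open segment $\Sigma_s$, the {\it door}; it may be the whole side. A {\it pattern} is a finite set $X$ with one involution $g_s$ for each side. We take a copy $T_x$ of $T$ for each $x\in X$ and join $T_x$ to $T_y$ along $\Sigma_s$ whenever $y=g_sx\ne x$. A function on the resulting surface is a map $f:T\to\R^X$. Along such a door we impose the transmittal conditions
$$f_x=f_y,\qquad\partial_\nu f_x+\partial_\nu f_y=0,$$
and elsewhere on the boundary we impose Dirichlet conditions.

As in \cite[Section 3]{GK}, the transmittal conditions say that $f_x-f_y$ satisfies Dirichlet conditions and $f_x+f_y$ satisfies Neumann conditions. Consequently a door which is not used cannot be told apart from the odd part of one which is. All that matters is the Neumann subspace
$$N(g_s):=\operatorname{span}\{e_x+e_{g_sx}:g_sx\ne x\}\subset\R^X.$$
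To be precise, let
$$\V:=\{f\in H^1(T;\R^X):f=0\text{ on }\partial T\setminus\textstyle\bigcup_s\Sigma_s,\ f\in N(g_s)\text{ on }\Sigma_s\}.$$
Let $D$ be the self-adjoint operator on $L^2(T;\R^X)$ defined by the form $\int_T|\nabla f|^2$ on $\V$. With $\one:=(1,\dots,1)$, the heat content of the pattern is $\langle e^{-tD}\one,\one\rangle$.

Suppose that the $T_x$ can be placed as disjoint triangles in the plane, with $T_{g_sx}$ the mirror image of $T_x$ in side $s$ whenever $g_sx\neq x$. Let $\Omega$ be the union of the triangles and of the doors which are used. Then $\V=H^1_0(\Omega)$. Indeed, $\partial\Omega$ is a finite union of segments, their endpoints have capacity zero, and away from the endpoints this is the usual description of $H^1_0$ by traces. So $D$ is the Dirichlet Laplacian of $\Omega$.

\begin{lemma}\label{L1}
Let $(X,g_s)$ and $(X,g_s')$ be patterns for the same triangle and doors. Let $U$ be an orthogonal transformation of $\R^X$ with $UN(g_s)=N(g_s')$ for all $s$.
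\begin{enumerate}
\item The two patterns are isospectral.
\item If in addition $U\one=\one$, then they are isoheat.
\end{enumerate}
\end{lemma}

\begin{proof}
Applied pointwise, $U$ is a unitary operator which maps $\V$ onto $\V'$ and preserves the form. Thus $Ue^{-tD}=e^{-tD'}U$, and both assertions follow.
\end{proof}

Assertion (1) is the transplantation method. The extra condition in (2) is familiar from graph theory, where orthogonal similarities fixing $\one$ preserve the numbers of walks \cite{GM}. The difficulty is to satisfy it with patterns which fit in the plane.

\section{Isospectral polygons}\label{S3}

\begin{theorem}\label{T1}
There is a family of simply connected $17$-gons $\Omega(\theta_1,\theta_2)$, defined for $(\theta_1,\theta_2)$ near $(\frac\pi4,\frac\pi4)$, with the following properties.
\begin{enumerate}
\item $\Omega(\theta_1,\theta_2)$ and $\Omega(\theta_2,\theta_1)$ are isoheat and isospectral.
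\item They are not congruent if $\theta_1\ne\theta_2$.
\end{enumerate}
\end{theorem}

The patterns we use come from the actions of $GL_4(\mathbb{F}_2)$ on points and on hyperplanes. This is also the source of the pairs with $15$ tiles in \cite{BCDS}, so the isospectrality is not new. What is new is the equality of heat contents.

Let $\mathbb{F}_4=\{0,1,\omega,\omega^2\}$, with conjugation $\bar x=x^2$ and trace $\operatorname{tr}x=x+\bar x$. Regard $V:=\mathbb{F}_4^2$ as a vector space over $\mathbb{F}_2$. Define
$$q(x,y):=x\bar x+y\bar y,\qquad [(x,y),(x',y')]:=\operatorname{tr}(x\bar x'+y\bar y').$$
The bilinear form is symmetric and non-degenerate, and
$$q(v+w)=q(v)+q(w)+[v,w].$$
For $i,k\in\{0,1,2\}$, we name the non-zero points
$$A_i:=(\omega^i,0),\qquad B_i:=(0,\omega^i),\qquad C_{ik}:=(\omega^i,\omega^k).$$
The function $\sigma:=(-1)^q$ equals $-1$ at the six points $A_i$, $B_i$ and $+1$ at the other ten points.

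The commuting involutions $\kappa(x,y):=(\bar x,\bar y)$ and $j(x,y):=(x,\bar y)$ preserve $q$. We introduce four further linear involutions:
$$\begin{array}{ll}
a(v):=v+[v,C_{01}]\,C_{01},&b(v):=v+[v,C_{02}]\,C_{02},\\[2pt]
c(x,y):=(\omega^2x+\omega y,\ \omega x+\omega^2y),\quad&d:=jcj.
\end{array}$$
As permutations of $V$, they are
\begin{equation}\label{E1}
\begin{aligned}
a&=(A_1C_{21})(A_2C_{11})(B_0C_{02})(B_2C_{00}),\\
b&=(A_1C_{22})(A_2C_{12})(B_0C_{01})(B_1C_{00}),\\
c&=(A_0C_{21})(A_1C_{02})(A_2C_{10})(B_0C_{12})(B_1C_{20})(B_2C_{01}),\\
d&=(A_0C_{22})(A_1C_{01})(A_2C_{10})(B_0C_{11})(B_1C_{02})(B_2C_{20}).
\end{aligned}
\end{equation}

\begin{lemma}\label{L2}
There are orthogonal transformations $U_1$ and $U_2$ of $\R^V$, both fixing $\one$, such that:
\begin{enumerate}
\item $U_1$ interchanges $N(a)$ and $N(b)$ and preserves $N(c)$.
\item $U_2$ interchanges $N(c)$ and $N(d)$ and preserves $N(a)$.
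\end{enumerate}
\end{lemma}

\begin{proof}
We let linear maps of $V$ act on $\R^V$ by composition, and we let $\sigma$ act by multiplication. Let $E(g)$ be the $(-1)$-eigenspace of an involution $g$. Every transposition in (\ref{E1}) joins two points at which $\sigma$ has opposite signs. Therefore
\begin{equation}\label{E2}
N(g)=\sigma E(g)\quad\text{for}\quad g=a,b,c,d.
\end{equation}

The Fourier transform
$$(Ff)(w):=\tfrac14\sum_{v\in V}(-1)^{[v,w]}f(v)$$
is orthogonal. It maps $E(g)$ onto $E(g^*)$, where $g^*$ is the adjoint of $g$ with respect to $[\cdot,\cdot]$. Since $q(v)+[v,w]=q(v+w)+q(w)$, we have
\begin{equation}\label{E3}
(F\sigma)(w)=\tfrac14\sigma(w)\sum_v\sigma(v+w)=\tfrac14(10-6)\,\sigma(w)=\sigma(w).
\end{equation}
(This is the standard computation showing that $q$ is a bent function \cite{Ro}.)

It is immediate that $a^*=a$, $b^*=b$, and $j^*=j$. The map $c$ is $\mathbb{F}_4$-linear with a symmetric matrix, so its adjoint has the conjugate matrix. Thus $c^*=\kappa c\kappa$, and hence $d^*=\kappa d\kappa$. Both $\kappa$ and $j$ interchange $C_{01}$ and $C_{02}$, so $\kappa a\kappa=jaj=b$.

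It follows that $\kappa F$ interchanges $E(a)$ and $E(b)$ and preserves $E(c)$ and $E(d)$. By (\ref{E3}), it also fixes the vector $\sigma$. We define
$$U_1f:=\sigma\cdot\kappa F(\sigma f),\qquad U_2:=jU_1.$$
Then $U_1\one=\sigma^2=\one$. By (\ref{E2}), $U_1$ interchanges $N(a)$ and $N(b)$ and preserves $N(c)$ and $N(d)$. Finally, $j$ fixes $\one$, interchanges $N(a)$ and $N(b)$, and interchanges $N(c)$ and $N(d)$.
\end{proof}

All our involutions fix $0\in V$, which therefore contributes one isolated triangle to every pattern. We cancel its contribution to the spectrum and to the heat content, and work with $X:=V\setminus\{0\}$.

Let $T=PQR$ have $|PQ|=\sqrt2$ and angles $\theta_1$ at $P$, $\theta_2$ at $Q$, and $\theta_3$ at $R$. The doors are the whole sides. We assign $a$ to $RP$, $b$ to $RQ$, and $c$ to $PQ$, and denote the resulting surface by $\Omega(\theta_1,\theta_2)$. Interchanging $a$ and $b$ amounts to interchanging $\theta_1$ and $\theta_2$. By Lemmas \ref{L1} and \ref{L2}, the surfaces $\Omega(\theta_1,\theta_2)$ and $\Omega(\theta_2,\theta_1)$ are isoheat and isospectral.

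We must check that they lie in the plane. First take $\theta_1=\theta_2=\frac\pi4$, and place the tile $B_0$ with $R=(0,0)$, $P=(1,0)$, $Q=(0,1)$. In the following display each arrow is a reflection, and each tile is followed by its new vertex:
\begin{align*}
&B_0\go{a}C_{02}\,(0,-1)\go{c}A_1\,(1,-1)\go{a}C_{21}\,(2,-1)\go{c}A_0\,(2,0),\\
&A_1\go{b}C_{22}\,(1,-2),\\
&B_0\go{c}C_{12}\,(1,1)\go{b}A_2\,(1,2)\go{a}C_{11}\,(2,1),\\
&A_2\go{c}C_{10}\,(0,2),\\
&B_0\go{b}C_{01}\,(-1,0)\go{c}B_2\,(-1,1)\go{a}C_{00}\,(-2,1),\\
&C_{00}\go{b}B_1\,(-1,2)\go{c}C_{20}\,(-2,2).
\end{align*}
The $14$ arrows are exactly the transpositions of $a$, $b$, and $c$. They form a tree, so the surface is a triangulated disk with $17$ vertices. The tiles belong to the triangulation of the plane generated by reflections in the sides of $T$, and the $17$ vertices are distinct points. Hence the disk is embedded.

In cyclic order, the vertices and interior angles are
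\begin{equation}\label{E4}
\begin{array}{cccccc}
(0,0)&(0,-1)&(1,-2)&(1,-1)&(2,-1)&(2,0)\\
3\theta_3&3\theta_2&\theta_1&3\theta_3&2\theta_2&\theta_3\\[5pt]
(1,0)&(1,1)&(2,1)&(1,2)&(0,2)&(0,1)\\
6\theta_1&3\theta_3&\theta_2&3\theta_1&\theta_3&6\theta_2\\[5pt]
(-1,1)&(-1,2)&(-2,2)&(-2,1)&(-1,0)&\\
3\theta_3&2\theta_1&\theta_3&3\theta_2&3\theta_1&
\end{array}
\end{equation}
Now vary $(\theta_1,\theta_2)$ slightly. Tiles without a common vertex remain a positive distance apart, and the tiles around any one vertex still fill an angle less than $2\pi$. So the disk remains embedded, and its angles are still given by (\ref{E4}). This proves assertion (1).

Exactly two of the angles in (\ref{E4}) are close to $\frac\pi4$. Exactly one of these two is adjacent to a pair of consecutive reflex angles, namely the angle $\theta_2$, which is adjacent to $3\theta_3$, $6\theta_1$. A congruence preserves the vertex singled out in this way. Its angle is $\theta_2$ in $\Omega(\theta_1,\theta_2)$ and $\theta_1$ in $\Omega(\theta_2,\theta_1)$. This establishes assertion (2) and completes the proof of Theorem \ref{T1}. \qed

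\section{Domains with different spectra}\label{S4}

\begin{theorem}\label{T2}
There are two bounded connected open subsets of $\R^2$, each bounded by finitely many line segments, which are isoheat but not isospectral.
\end{theorem}

We shall use a pattern whose surface has a cone point, and pass to a covering which lies in the plane. The heat content only involves functions invariant under the covering group, whereas the spectrum involves the others as well.

Let $T=OPQ$ be equilateral with unit sides. We assign $a$ to $PQ$, $c$ to $OP$, and $d$ to $OQ$. Fix positive numbers $r_a,r_c,r_d$. For small $\varepsilon>0$, let $\Sigma_s$ be the segment of length $r_s\varepsilon$ centered at the midpoint of side $s$.

Define a pattern on $X\times\mathbb{Z}_3$ as follows. Every transposition of $a$, $c$, $d$ acts on the first factor alone, with one exception: $c$ joins $(C_{10},k)$ to $(A_2,k+1)$.

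To place this pattern in the plane, use coordinates with respect to two unit vectors at an angle of $\frac\pi3$. Put $(A_2,0)$ at $O=(0,0)$, $P=(1,0)$, $Q=(0,1)$. With the same conventions as before, the tiles with $k=0$ are
\begin{align*}
&A_2\go{d}C_{10}\,(-1,1),\\
&A_2\go{a}C_{11}\,(1,1)\go{d}B_0\,(0,2)\go{c}C_{12}\,(1,2),\\
&B_0\go{a}C_{02}\,(-1,2)\go{c}A_1\,(-1,3)\go{d}C_{01}\,(-2,3)\go{c}B_2\,(-2,2),\\
&B_2\go{d}C_{20}\,(-1,1)\go{c}B_1\,(0,1)\go{d}C_{02},\\
&B_2\go{a}C_{00}\,(-3,3),\\
&A_1\go{a}C_{21}\,(0,3)\go{c}A_0\,(1,2)\go{d}C_{22}\,(1,3).
\end{align*}
The cycle through $C_{02}$ consists of the six triangles around $(-1,2)$, so it closes up correctly.

These $15$ tiles are distinct triangles of the equilateral tessellation. Indeed, they form fans of $2$, $3$, $6$, $1$, and $3$ tiles around five different vertices of type $O$. All of them lie in the sector $\{y\ge0,\ x+y\ge0\}$, which has angle $\frac{2\pi}3$. We obtain the tiles with $k=1,2$ by rotating through $\frac{2\pi k}3$ about the origin. The one transposition not displayed is then realized as well, since reflecting $(C_{10},k)$ in its side $OP$ gives $(A_2,k+1)$. We obtain a connected plane domain $\Omega_\varepsilon(r_a,r_c,r_d)$ made of $45$ triangles. We shall compare
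$$\Omega_\varepsilon:=\Omega_\varepsilon(r_a,r_c,r_d)\quad\text{and}\quad\Omega_\varepsilon':=\Omega_\varepsilon(r_a,r_d,r_c),\qquad r_c\ne r_d.$$

The operator $D$ commutes with $\mathbb{Z}_3$, and on invariant functions it reduces to the operator of the pattern $(X;a,c,d)$. Since $\one$ is invariant, the heat content of $\Omega_\varepsilon$ is three times that of this pattern. By the symmetry of $T$, interchanging $r_c$ and $r_d$ amounts to interchanging $c$ and $d$. Lemmas \ref{L1} and \ref{L2} now show that $\Omega_\varepsilon$ and $\Omega_\varepsilon'$ are isoheat.

To separate the spectra, we let the doors shrink. Expansions of the following kind are classical for a single small window; see, for example, \cite{Ga}. We include a proof of the version we need.

\begin{lemma}\label{L3}
Consider a pattern with $n$ tiles, with $T$ and $\Sigma_s$ as above. Let $\Pi_s$ be the orthogonal projection on $N(g_s)$, and let $\ell_1\ge\dots\ge\ell_n$ be the eigenvalues of $\sum_sr_s^2\Pi_s$. Let $\mu$ be the first Dirichlet eigenvalue of $T$. There is a constant $K>0$, independent of the pattern and of the $r_s$, such that
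$$\lambda_i^{-1}=\mu^{-1}+K\varepsilon^2\ell_i+o(\varepsilon^2)\quad\text{for }1\le i\le n\text{ as }\varepsilon\downarrow0.$$
\end{lemma}

\begin{proof}
Let $G_\varepsilon:=D^{-1}$, and let $G_0$ be the corresponding operator with all doors closed. Given $f\in L^2(T;\R^n)$, set $v:=G_0f$ and $h:=G_\varepsilon f-v$. As $T$ is convex, $\|v\|_{H^2}\le C\|f\|$. Green's formula gives
$$\int_T\nabla h\cdot\nabla\psi=-\sum_s\int_{\Sigma_s}\partial_\nu v\cdot\psi\qquad\text{for }\psi\in\V.$$
Taking $\psi=v$ shows that $\int\nabla h\cdot\nabla v=0$. Consequently
\begin{equation}\label{E5}
\langle(G_\varepsilon-G_0)f,f\rangle=\|\nabla h\|^2
=\sup_{0\ne\psi\in\V}\frac{\big(\sum_s\int_{\Sigma_s}\partial_\nu v\cdot\psi\big)^2}{\|\nabla\psi\|^2}.
\end{equation}

Each $\psi\in\V$ vanishes on the boundary next to the doors. The trace and Poincar\'e inequalities on a half disk of radius comparable to $\varepsilon$ therefore give
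\begin{equation}\label{E6}
\|\psi\|_{L^2(\Sigma_s)}\le C\varepsilon^{1/2}\|\nabla\psi\|.
\end{equation}
On each side, $\partial_\nu v$ lies in $H^{1/2}\subset L^4$, so $\|\partial_\nu v\|_{L^2(\Sigma_s)}\le C\varepsilon^{1/4}\|f\|$. Hence $\|G_\varepsilon-G_0\|=O(\varepsilon^{3/2})$.

Let $u$ be the normalized first Dirichlet eigenfunction of $T$. The largest eigenvalue $\mu^{-1}$ of $G_0$ is isolated, with eigenspace $\{u\xi:\xi\in\R^n\}$. By first order perturbation theory, the numbers $\lambda_i^{-1}-\mu^{-1}$ for $i\le n$ agree up to $O(\varepsilon^3)$ with the eigenvalues of the form (\ref{E5}) on this eigenspace.

For $f=u\xi$ we have $v=\mu^{-1}u\xi$. On the doors, $\partial_\nu u=\gamma+O(\varepsilon)$, where $\gamma\ne0$ is the common value at the three midpoints. By (\ref{E6}), replacing $\partial_\nu u$ by $\gamma$ changes (\ref{E5}) by $O(\varepsilon^3)$. It therefore suffices to show that
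\begin{equation}\label{E7}
\lim_{\varepsilon\downarrow0}\ \varepsilon^{-2}\sup_{0\ne\psi\in\V}\frac{\big(\sum_s\int_{\Sigma_s}\xi\cdot\psi\big)^2}{\|\nabla\psi\|^2}=K_0\sum_sr_s^2|\Pi_s\xi|^2.
\end{equation}
Here $K_0$ is the supremum of $(\int_I\eta)^2/\|\nabla\eta\|^2$ over scalar $H^1$ functions $\eta$ of bounded support in a half plane whose trace vanishes outside a unit segment $I$. It is positive, and it is finite by the argument for (\ref{E6}).

For the lower bound in (\ref{E7}), choose $\eta$ nearly extremal. Place a copy $\eta_s$, rescaled by $r_s\varepsilon$, at each door, and take $\psi=\pm\sum_sr_s\eta_s\Pi_s\xi$. The three supports are disjoint when $\varepsilon$ is small.

For the upper bound, let $\varrho$ be the distance to the midpoint of side $s$, and fix a small $\varrho_0>0$. Choose a cutoff $\chi_s$ with $0\le\chi_s\le1$, equal to $1$ for $\varrho\le r_s\varepsilon$ and to $0$ for $\varrho\ge\varrho_0$, such that $|\nabla\chi_s|\le C/(\varrho|\log\varepsilon|)$. In the intermediate region, $\psi$ vanishes at both ends of each half circle. Thus $\int|\psi|^2\varrho^{-2}\le\int|\nabla\psi|^2$ there, and
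$$\sum_s\|\nabla(\chi_s\psi)\|^2\le(1+o(1))\|\nabla\psi\|^2$$
uniformly in $\psi$. Since $\psi$ takes values in $N(g_s)$ on $\Sigma_s$, the definition of $K_0$ gives
$$\Big|\int_{\Sigma_s}\xi\cdot\psi\Big|\le K_0^{1/2}r_s\varepsilon\,|\Pi_s\xi|\,\|\nabla(\chi_s\psi)\|.$$
The Cauchy--Schwarz inequality now yields (\ref{E7}). The lemma follows with $K=K_0\gamma^2\mu^{-2}$.
\end{proof}

Set $w_s:=r_s^2$ and $L:=2\sum_sw_s\Pi_s$. Thus $L$ is the sum, over the transpositions $(x\,y)$ of each $g_s$, of the matrices $w_s(e_x+e_y)(e_x+e_y)^t$. By Lemma \ref{L3}, it remains to show that the characteristic polynomial of $L$ changes when $w_c$ and $w_d$ are interchanged.

The characters of $\mathbb{Z}_3$ decompose $L$ into three Hermitian $15\times15$ matrices $L_\vartheta$, with $\vartheta=0,\pm\frac{2\pi}3$. They differ only in the entries joining $A_2$ and $C_{10}$, which are $w_d+w_ce^{\pm i\vartheta}$. Let $\widehat L$ be obtained from $L_0$ by deleting the rows and columns $A_2$ and $C_{10}$. Let $p$ and $\widehat p$ be the characteristic polynomials of $L_0$ and $\widehat L$. The tile $C_{10}$ is joined only to $A_2$, so expanding along its row and column gives
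$$\det(z-L_\vartheta)=p(z)+2w_cw_d(1-\cos\vartheta)\,\widehat p(z).$$
Hence
\begin{equation}\label{E8}
\det(z-L)=p(z)\big(p(z)+3w_cw_d\,\widehat p(z)\big)^2.
\end{equation}
By Lemma \ref{L2}\,(2), $p$ is symmetric in $w_c$ and $w_d$. If (\ref{E8}) were unchanged by the interchange, then so would be $\widehat p$, since a monic polynomial is determined by its square. In particular $\tr\widehat L^3$ would be unchanged.

Let $m_x$ denote the diagonal entries of $L_0$. The graph of the pattern is bipartite, so
$$\tr L_0^3=\sum_xm_x^3+3\sum_{\{x,y\},\ x\ne y}(L_0)_{xy}^2(m_x+m_y),$$
and the same formula holds for $\widehat L$. The only neighbors of $A_2$ are $C_{10}$ and $C_{11}$. Therefore
\begin{align*}
\tr L_0^3-\tr\widehat L^3={}&m_{A_2}^3+m_{C_{10}}^3+3(w_c+w_d)^2(m_{A_2}+m_{C_{10}})\\
&+3w_a^2(m_{A_2}+m_{C_{11}}).
\end{align*}
From (\ref{E1}) we read off
$$m_{A_2}=w_a+w_c+w_d,\qquad m_{C_{10}}=w_c+w_d,\qquad m_{C_{11}}=w_a+w_d.$$
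The trace $\tr L_0^3$ is symmetric in $w_c$ and $w_d$, and so is every term on the right except $3w_a^2m_{C_{11}}$. The interchange thus alters $\tr\widehat L^3$ by $3w_a^2(w_d-w_c)\ne0$.

Consequently the first $45$ eigenvalues of $\Omega_\varepsilon$ and $\Omega_\varepsilon'$ do not all agree when $\varepsilon$ is small. This completes the proof of Theorem \ref{T2}. \qed

\begin{remark}\rm
The heat content and the heat trace are both multiplicative under Cartesian products. Multiplying the domains of Theorem \ref{T2} by a cube therefore gives connected isoheat domains which are not isospectral in every dimension $m\ge2$. Together with \cite{BDK}, this shows that neither the heat content nor the spectrum determines the other. Theorem \ref{T1} shows that the two together do not determine a plane polygon.
\end{remark}

\end{document}
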